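# Normalized height of projective varieties of complexity one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a finite formula for the normalized height of a projective variety, of any dimension and codimension, on which a diagonal torus acts with orbits of codimension at most one. It extends the formula of Philippon and Sombra for toric varieties. Its terms are integrals of products of roof functions over a polytope and regulator integrals along the arcs of a graph. When the quotient curve is rational, it reduces to dilogarithms, logarithms and arguments of algebraic numbers.

We then determine how far such formulas can go. The archimedean part of the height of the translates of $X$ is an elementary function exactly when $X$ is toric. It is expressible by quadratures exactly when $X$ is a join of varieties of complexity at most one.

## Introduction and results

The normalized height $\hat h(X)$ of a subvariety $X\subset\mathbb P^N(\overline{\mathbb Q})$ is the height adapted to the group law of the open torus $(\mathbb P^N)^\circ$. It is defined by a limit over the power maps [DP99], and it equals the Arakelov height for the metric given by $\max_i|x_i|$ [Zha95], [Mai00]. It specializes to the Weil height of a point and to the Mahler measure of a hypersurface. Exact values are rare.

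Toric varieties are the main exception. Let $\mathcal A=(a_0,\dots,a_N)$ be vectors whose differences generate $\mathbb Z^n$, and let $Q$ be their convex hull (a point of volume $1$ if $n=0$). For $\tau\in\mathbb R^{N+1}$, the *roof function* $\vartheta_\tau:Q\to\mathbb R$ parametrizes the upper boundary of the convex hull of the points $(a_i,\tau_i)$. Let $K$ be a number field and $n_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$. For $\alpha\in(K^\times)^{N+1}$, let $X_{\mathcal A,\alpha}$ be the closure of the image of $s\mapsto(\alpha_0s^{a_0}:\dots:\alpha_Ns^{a_N})$. Philippon and Sombra [PS08, Thm. 0.1] proved
$$\hat h(X_{\mathcal A,\alpha})=(n+1)!\sum_{v\in M_K}n_v\int_Q\vartheta_{\log|\alpha|_v}\,dx.\tag{1}$$

This has been extended to other toric metrics [BPS14], [Per26] and to toric bundles [Hul24]. For toric varieties over the function field of an arithmetic base, [BPS16] computes intersection numbers in which some of the line bundles come from the base. The height of a hypersurface is a mixed integral involving its Ronkin functions, which are themselves Mahler measures [Gua18]. For complete intersections there are limit formulas [GS24], [DHS24]. In another tradition, the Mahler measure of a plane curve is a regulator integral [Den97], and it is a sum of dilogarithms and logarithmic terms for rational or exact curves [Smy81], [Mai00], [BR02], [Van08], [GM21].

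The *complexity* $c(X)$ is the dimension of $X$ minus that of its stabilizer in $(\mathbb P^N)^\circ$. Formula (1) treats $c(X)=0$. We extend it to $c(X)\le1$, and we show that, up to joins, this is the exact range in which a closed formula exists.

Let $C$ be a smooth projective geometrically connected curve over $K$, and let $f=(f_0,\dots,f_N)\in(K(C)^\times)^{N+1}$. Denote by $X_{\mathcal A,f}$ the closure of the image of
$$\varphi:\mathbb T^n\times C\dashrightarrow\mathbb P^N,\qquad(s,y)\mapsto(f_0(y)s^{a_0}:\dots:f_N(y)s^{a_N}).$$
Every variety of positive dimension with $c(X)\le1$ has this form, with $\varphi$ birational (§I.1). A *circuit* is a primitive vector $\ell\in\mathbb Z^{N+1}$ of minimal support such that $\sum\ell_i=0$ and $\sum\ell_ia_i=0$. The finitely many functions $f^\ell=\prod f_i^{\ell_i}$ determine two sets of data.

*Divisors.* Let $\mathcal C$ be a normal projective model of $C$ over $\mathcal O_K$ on which each $f^\ell$ extends to a morphism to $\mathbb P^1_{\mathbb Z}$. One obtains such a model from any other by normalizing the closure of the graph of these functions. Let $V$ be a prime divisor of $\mathcal C$, horizontal or vertical, with uniformizer $\varpi$. Its function field $k(V)$ is a global field, with normalized absolute values $\|\cdot\|_w$. Put $\omega_V=(-\operatorname{ord}_Vf_i)_i$, let $f_V$ be the vector of the residues of the $\varpi^{\omega_{V,i}}f_i$, and set
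$$\theta_V=\sum_w\frac{d}{d\varepsilon}\Big|_{\varepsilon=0^+}\vartheta_{\omega_V+\varepsilon\log\|f_V\|_w}.$$
On each domain of linearity of $\vartheta_{\omega_V}$, this is a sum of roof functions as in (1), for a toric variety over $k(V)$. We have $\omega_V=0$ for almost all $V$.

*Arcs.* On $\mathcal C(\mathbb C)=\bigsqcup_{\sigma:K\to\mathbb C}C_\sigma(\mathbb C)$, the curves $|f^\ell|=1$, for $f^\ell$ nonconstant, form a finite graph $\Gamma$. Cut it into oriented arcs at its singular points, at the zeros and poles of the $f_i$, and at the points where one of these $f^\ell$ equals $1$. On each component $U$ of the complement of $\Gamma$, a single triangulation of $Q$ is adapted to all the roofs (§II.2):
$$\vartheta_{\log|f(y)|}=\sum_i\log|f_i(y)|\,\lambda_i^U\qquad(y\in U).\tag{2}$$
Here the $\lambda_i^U:Q\to[0,1]$ are the barycentric coordinates of the triangulation, equal to $0$ for unused indices. If an arc $\gamma$ has $U$ on its left and $U'$ on its right, put
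$$m_{ij}(\gamma)=\int_Q\lambda_i^U\lambda_j^{U'}dx\in\mathbb Q.$$
Finally, let $\eta(g,h)=\log|g|\,d\arg h-\log|h|\,d\arg g$.

**Theorem 0.1.** *If $\varphi$ is generically finite, then*
$$\deg(\varphi)\,\hat h(X_{\mathcal A,f})=\frac{(n+2)!}{2[K:\mathbb Q]}\left(\sum_V\int_Q\vartheta_{\omega_V}\,\theta_V\,dx+\frac1{2\pi}\sum_\gamma\sum_{i,j}m_{ij}(\gamma)\int_\gamma\eta(f_i,f_j)\right).$$

No smoothness of $X_{\mathcal A,f}$ and no genericity of $f$ is required. When the $f_i$ are monomials on $\mathbb P^1$, the formula becomes (1) (Remark II.3). For any $f$ on $\mathbb P^1$, the integrals over the arcs are evaluated by the Bloch–Wigner dilogarithm $\mathcal L_2(z)=\operatorname{Im}\operatorname{Li}_2(z)+\log|z|\arg(1-z)$.

**Corollary 0.2.** *If $C=\mathbb P^1$, then $\pi\,\hat h(X_{\mathcal A,f})$ is an explicit $\mathbb Q$-linear combination of numbers $\mathcal L_2(\beta)$ and $\arg(\beta)\log|\beta'|$, with $\beta,\beta'$ algebraic.*

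For example, let $m\ge2$ and $\zeta=e^{2\pi\mathrm i/m}$. Let $X_m\subset\mathbb P^{m+1}$ be the quadric surface parametrized by $(1+t:1+\zeta t:\dots:1+\zeta^{m-1}t:s:st)$. Then
$$\hat h(X_m)=\frac m\pi\,\mathcal L_2(e^{\pi\mathrm i/m})+\log\Big(2\sin\frac\pi m\Big)-\frac{\Lambda(m)}{[\mathbb Q(\zeta):\mathbb Q]},\tag{3}$$
where $\Lambda$ is the von Mangoldt function.

One would like a closed formula for every projective variety. To make this precise, observe that (1) computes the heights of all the translates of a variety at once. For any $X$ defined over $K$ there is a decomposition
$$\hat h(\alpha X)=\hat h(X)+\sum_vn_vH_{X,v}(\log|\alpha|_v),\tag{4}$$
whose archimedean terms $H_{X,v}:\mathbb R^{N+1}\to\mathbb R$ are unique up to affine functions (§I.3).

An analytic germ is *Liouvillian*, or expressible by quadratures, if it lies in a finite tower of fields of meromorphic germs $F_k=F_{k-1}(y_k)$, starting from the rational functions. Each $y_k$ must be algebraic over $F_{k-1}$, or be the exponential of an element of $F_{k-1}$, or have all its partial derivatives in $F_{k-1}$. The germ is *elementary* if the steps of the last kind only adjoin logarithms. Polylogarithms, abelian integrals and iterated integrals on a fixed curve are Liouvillian. We say that a function is *piecewise* Liouvillian, or elementary, if its germs are so on a dense open set.

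**Theorem 0.3.** *Let $X\subset\mathbb P^N$ be a variety defined over $K$ and meeting $(\mathbb P^N)^\circ$, and let $v$ be an archimedean place.*

*(a) $H_{X,v}$ is piecewise Liouvillian if and only if $X$ is a join of varieties of complexity at most one.*

*(b) $H_{X,v}$ is piecewise elementary if and only if $X$ is toric.*

We allow joins with a single factor. The height of a join satisfies $\hat h(X\#X')=\hat h(X)\deg X'+\hat h(X')\deg X$ [PS08, §IV.4]. So Theorem 0.1, with the Weil height of points, computes $\hat h$ for every variety whose translates admit a formula by quadratures.

For hypersurfaces, the theorem concerns the Ronkin function $u\mapsto m(F(e^{u_1}x_1,\dots,e^{u_N}x_N))$, where $m$ is the logarithmic Mahler measure.

**Corollary 0.4.** *The Ronkin function of an irreducible Laurent polynomial $F$ over $\overline{\mathbb Q}$ is piecewise Liouvillian if and only if the Newton polytope of $F$ has dimension at most $2$.*

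For $F=1+x+y+z$, Lundqvist [Lun15] had expressed the Hessian of this function by elliptic integrals. Our negative statements concern functions, and do not exclude special values such as $m(1+x+y+z)=7\zeta(3)/2\pi^2$ [Smy81].

To prove Theorem 0.1, we cut a polytope into slices and reduce to self-intersections on $\mathcal C$. For Theorem 0.3, we write a derivative of $H_{X,v}$ as a sum of distribution functions of trigonometric series. If $X$ is not a join of the stated kind, one of these series has two independent frequencies. After rescaling near a minimum, we find the energy of a pendulum, whose periods have monodromy Zariski dense in $\mathrm{SL}_2$. Monodromy as an obstruction to volume formulas goes back to Newton's lemma on ovals; see [Vas02] and [Kho14].

Section I collects generalities, and Section II proves Theorem 0.1 and Corollary 0.2. Section III studies the variation of the local height. Section IV proves Theorem 0.3 and Corollary 0.4.

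## I. Generalities

Varieties are geometrically integral. Subvarieties of $\mathbb P^N$ are assumed to meet $(\mathbb P^N)^\circ$; otherwise one works in a coordinate subspace. We write $X^\circ=X\cap(\mathbb P^N)^\circ$.

### I.1. Complexity and joins

Suppose that $\dim X=n+1$ and $c(X)\le1$. Choose an $n$-dimensional subtorus $T$ of the stabilizer, parametrized by a vector $\mathcal A$, and a complementary subtorus $T'$. Then $X^\circ$ is the product of $T$ and a curve in $T'$. Let $C$ be the smooth projective model of this curve, and let $f$ be its homogeneous coordinates. We get $X=X_{\mathcal A,f}$, with $\varphi$ birational.

We say that $X$ is the *join* of $X_1,\dots,X_r$ if, after a permutation of the coordinates, its affine cone is the product of their affine cones.

### I.2. Arithmetic intersection numbers

Let $\mathcal Y$ be a normal integral scheme, projective and flat over $\mathbb Z$, of relative dimension $d$. We use arithmetic $\mathbb Q$-Cartier divisors $\overline D=(D,g)$, with $g=-\log\|1_D\|$, whose metrics are quotients of continuous semipositive metrics.

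The number $\overline D_0\cdots\overline D_d$ is symmetric and multilinear. It depends only on the hermitian line bundles, and it is continuous under uniform limits of semipositive metrics [Zha95], [Mai00]. It satisfies the induction formula [Mai00], [CT09]
$$\overline D_0\cdots\overline D_d=\sum_V\operatorname{ord}_V(D_0)\,(\overline D_1\cdots\overline D_d|V)+\int_{\mathcal Y(\mathbb C)}g_0\,c_1(\overline D_1)\cdots c_1(\overline D_d).\tag{I.1}$$
The measure here depends locally on the metrics and does not charge pluripolar sets [BT82]. If $\pi:\mathcal Z\to\mathcal Y$ is dominant with generic fibre $Z$ of dimension $k$, the projection formula [BPS16, Prop. 2.3] reads
$$\pi^*\overline D_0\cdots\pi^*\overline D_d\cdot\overline M_1\cdots\overline M_k=\deg_{M_1,\dots,M_k}(Z)\;\overline D_0\cdots\overline D_d.\tag{I.2}$$

Let $u=(u_1,\dots,u_M)$ be nonzero rational functions and $P\subset\mathbb R^M$ a rational polytope. Choose $m\ge1$ such that $mP$ has integral vertices. On a suitable normal birational model, the monomials $u^{m\lambda}$, for $\lambda$ a vertex of $P$, define a morphism to a projective space. The pullback of $\mathcal O(1)$ with its canonical metric corresponds to $m\overline D_P$, where
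$$\operatorname{ord}_V(D_P)=\max_{\lambda\in P}\langle\lambda,-\operatorname{ord}_Vu\rangle,\qquad g_P=\max_{\lambda\in P}\langle\lambda,\log|u|\rangle.$$
The map $P\mapsto\overline D_P$ is linear for Minkowski sums. By (I.2), changing the model does not affect intersection numbers. For the coordinates of a $d$-dimensional variety $X$ over $K$ and the standard simplex, $\overline D_P^{\,d+1}=[K:\mathbb Q]\,\hat h(X)$.

### I.3. Local heights of translates

Let $d=\dim X$. Denote by $\overline L_\tau$ the bundle $\mathcal O(1)$ with the $v$-adic metric given by $\max_ie^{\tau_i}|x_i|_v$. Put
$$H_{X,v}(\tau)=\sum_{k=0}^d\int_{X_v^{\rm an}}\log\frac{\max_ie^{\tau_i}|x_i|_v}{\max_i|x_i|_v}\;c_1(\overline L_\tau)^k\,c_1(\overline L_0)^{d-k}.$$
This function is continuous, and replacing $\overline L_0$ by $\overline L_\tau$ at $v$ adds $n_vH_{X,v}(\tau)$ to the height [BPS14, Ch. 1]. This gives (4), also over finite extensions of $K$.

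**Lemma I.1.** *Let $(F_v)_{v\in M_K}$ be continuous functions satisfying (4), up to a fixed constant, over all finite extensions of $K$. Then $F_v-H_{X,v}$ is affine for every archimedean $v$.*

*Proof.* Put $\phi_v=F_v-H_{X,v}$. Choose a Galois extension $K'/K$ with at least three places above $v$, and take for the $\alpha_i$ roots of units of $K'$. The finite places then contribute a constant. By Dirichlet's unit theorem and continuity, $\sum_{w\mid\infty}n_w\phi_{w|_K}(\tau_w)$ is constant on the space $\sum n_w\tau_w=0$. Hence $\phi_v(\tau)+\phi_v(\tau')+\phi_v(-\tau-\tau')$ is constant, and so $\phi_v$ is affine. ∎

## II. Height of varieties of complexity one

### II.1. Slices of polytopes

The first lemma is a form of the vanishing relations between canonically metrized toric divisors studied in [Mai00].

**Lemma II.1.** *If $P=\operatorname{Conv}(P'\cup P'')$, then every intersection number containing both factors $\overline A=\overline D_P-\overline D_{P'}$ and $\overline B=\overline D_P-\overline D_{P''}$ is zero.*

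*Proof.* We may assume that the vertices are integral. Locally, $\mathcal O(D_P)$ is generated by the monomial of a vertex of $P'$ or of $P''$. Thus $A$ and $B$ are effective, with disjoint supports. With $g=g_{P'}-g_{P''}$, their Green functions are $\max(-g,0)$ and $\max(g,0)$.

Replace the second by $\max(g-\varepsilon,0)=\max(g_{P'}-\varepsilon,g_{P''})-g_{P''}$. It now vanishes on the open set $\{g<\varepsilon\}$, which contains $A(\mathbb C)$ and the support of the first. So both terms of (I.1) vanish for $\overline D_0=\overline A$. Let $\varepsilon\to0$. ∎

Let $P\subset\mathbb R^n\times\mathbb R^M$ be a rational polytope, with projection $Q\subset\mathbb R^n$ and slices $P_x\subset\mathbb R^M$. The functions $(s_1,\dots,s_n,u)$ define $\overline D_P$ on a model of $(\mathbb P^1)^n\times\mathcal Y$. Formulas of the following shape are known for degrees [PS08b] and for toric bundles [Hul24].

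**Proposition II.2.** *The function $x\mapsto\overline D_{P_x}^{\,d+1}$ extends continuously from $Q\cap\mathbb Q^n$ to $Q$, and*
$$\overline D_P^{\,n+d+1}=\frac{(n+d+1)!}{(d+1)!}\int_Q\overline D_{P_x}^{\,d+1}\,dx.$$

*Proof.* There is a rational triangulation of $Q$ on whose simplices $x\mapsto P_x$ is affine for Minkowski sums [BS92]. The function is therefore continuous and piecewise polynomial. By induction on $n$ and Fubini's theorem, it suffices to treat $n=1$.

If $S=\{x\}\times P_x$ with $x$ rational, the hermitian line bundle of $\overline D_S$ comes from $\mathcal Y$. By (I.2), a product of $d+2$ such divisors is zero.

Cut $P$ along $S$ into two polytopes $P'$ and $P''$. Then $P+S=P'+P''$. In the notation of Lemma II.1,
$$\overline D_P=\overline D_S+\overline A+\overline B,\qquad\overline D_{P'}=\overline D_S+\overline B,\qquad\overline D_{P''}=\overline D_S+\overline A.$$
The lemma gives $\overline D_P^{\,d+2}=\overline D_{P'}^{\,d+2}+\overline D_{P''}^{\,d+2}$. By cutting through all the vertices, we reduce to the case where $P$ is the convex hull of two slices $S_0,S_1$, lying over points $b_0<b_1$.

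By the lemma, we may then compute modulo $(\overline D_P-\overline D_{S_0})(\overline D_P-\overline D_{S_1})$. Euclidean division and (I.2) give
$$\overline D_P^{\,d+2}=\overline D_P\sum_{k=0}^{d+1}\overline D_{S_0}^{\,k}\overline D_{S_1}^{\,d+1-k}=(b_1-b_0)\sum_{k=0}^{d+1}\overline D_{P_{b_0}}^{\,k}\overline D_{P_{b_1}}^{\,d+1-k}.$$
As $P_x$ is affine in $x$, this equals $(d+2)\int_{b_0}^{b_1}\overline D_{P_x}^{\,d+1}dx$. ∎

### II.2. Proof of Theorem 0.1

Let $P$ be the simplex with vertices $(a_i,e_i)\in\mathbb R^n\times\mathbb R^{N+1}$, where $(e_i)$ is the standard basis. Then
$$P_x=\Big\{\lambda\in\mathbb R_{\ge0}^{N+1}:\sum\lambda_i=1,\ \sum\lambda_ia_i=x\Big\},\qquad\vartheta_\tau(x)=\max_{\lambda\in P_x}\langle\lambda,\tau\rangle.$$
Apply Proposition II.2 with $u=f$. Together with (I.2), it gives
$$[K:\mathbb Q]\deg(\varphi)\,\hat h(X_{\mathcal A,f})=\frac{(n+2)!}2\int_Q\overline D_{P_x}^{\,2}\,dx.\tag{II.1}$$

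The edges of $P_x$ are parallel to circuits. Hence the vertices at which $\langle\cdot,\tau\rangle$ is maximal depend only on the signs of the numbers $\langle\ell,\tau\rangle$. For $\tau=\log|f(y)|$, these signs are constant on each component $U$. Choose a triangulation for which (2) holds at one point of $U$. Each $\lambda^U(x)$ is then a maximizing vertex of $P_x$, so (2) holds throughout $U$.

Fix a rational point $x\in Q$, and $m$ such that $mP_x$ has integral vertices. We compute $\overline D_{P_x}^{\,2}$ by (I.1).

*The model.* We check that the monomials $f^{m\lambda}$ define a morphism on $\mathcal C$ itself. Let $z\in\mathcal C$, and let $\nu$ be a valuation dominating $\mathcal O_z$. Choose a vertex $\lambda$ that minimizes $\nu(f^{m\lambda})$. If an edge leaves $\lambda$ in the direction of a circuit $\ell$, then $\nu(f^\ell)\ge0$. As $f^\ell$ is a morphism to $\mathbb P^1$, it follows that $f^\ell\in\mathcal O_z$.

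For any other vertex $\lambda'$, the vector $\lambda'-\lambda$ is a nonnegative rational combination of these circuits. By normality, $f^{m(\lambda'-\lambda)}\in\mathcal O_z$, as required.

*The divisors.* We have $\operatorname{ord}_V(D_{P_x})=\vartheta_{\omega_V}(x)$. On $V$, the nonzero coordinates of the morphism are the $f_V^{m\lambda}$, where $\lambda$ runs over the vertices maximizing $\langle\cdot,\omega_V\rangle$. With the maximum taken over these vertices,
$$(\overline D_{P_x}|V)=\sum_w\max_\lambda\langle\lambda,\log\|f_V\|_w\rangle=\theta_V(x).$$

*The arcs.* The measure $c_1(\overline D_{P_x})$ has no atoms, and by (2) it is carried by $\Gamma$. Near a point of an arc $\gamma$, the Green function equals $g^-=\sum\lambda_i^U(x)\log|f_i|$ on the left and $g^+=\sum\lambda_j^{U'}(x)\log|f_j|$ on the right. The measure on $\gamma$ is $1/2\pi$ times the jump of the normal derivative. By the Cauchy–Riemann equations, it is
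$$\frac1{2\pi}\Big(\sum_j\lambda_j^{U'}(x)\,d\arg f_j-\sum_i\lambda_i^U(x)\,d\arg f_i\Big).$$
On $\gamma$ we have $g^-=g^+$. Multiply the first sum by $g^-$ and the second by $g^+$. Then (I.1) becomes
$$\overline D_{P_x}^{\,2}=\sum_V\vartheta_{\omega_V}(x)\,\theta_V(x)+\frac1{2\pi}\sum_\gamma\sum_{i,j}\lambda_i^U(x)\lambda_j^{U'}(x)\int_\gamma\eta(f_i,f_j).\tag{II.2}$$
Each integral converges, because $\gamma$ is analytic up to its endpoints and $d\arg f_i$ is bounded along it.

The right side of (II.2) is continuous in $x$. Indeed, the derivatives defining $\theta_V$ equal their difference quotients for a small $\varepsilon$ independent of $x$. Integrating over $Q$ and using (II.1) proves the theorem. ∎

### II.3. The rational case

*Proof of Corollary 0.2.* After enlarging $K$, write $f_i=\alpha_i\prod_k(t-z_k)^{b_{ik}}$, with distinct $z_k\in K$. We use Tate's identity, as in [Van08, Prop. 1]. From $d\mathcal L_2(z)=\eta(z,1-z)$ we get
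$$\eta(t-z_k,t-z_l)=d\mathcal L_2\Big(\frac{t-z_k}{z_l-z_k}\Big)+\log|z_l-z_k|\;d\arg\frac{t-z_l}{t-z_k}.$$
By bilinearity, in each complex embedding,
$$\int_\gamma\eta(f_i,f_j)=\sum_{k<l}(b_{ik}b_{jl}-b_{il}b_{jk})\Big[\mathcal L_2\Big(\frac{t-z_k}{z_l-z_k}\Big)\Big]_{\partial\gamma}+\sum_k\log\bigg|\frac{f_i^{b_{jk}}}{f_j^{b_{ik}}}(z_k)\bigg|\int_\gamma d\arg(t-z_k).$$
The graph $\Gamma$ is a real algebraic curve defined over $\overline{\mathbb Q}\cap\mathbb R$. So the endpoints of the arcs, and the tangent directions there, are algebraic. Finally, the sum over $V$ in Theorem 0.1 is a rational combination of logarithms of positive algebraic numbers, and $\pi=\arg(-1)$. ∎

**Remark II.3.** Take $f_i=\alpha_it^{b_i}$, so that $X_{\mathcal A,f}$ is toric with exponents $(a_i,b_i)$. Fix $x$ and a place $v$. Let $y\mapsto\vartheta(x,y)$ be the slice of its $v$-adic roof, with vertices $(y_0,h_0),\dots,(y_k,h_k)$.

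In (II.2), up to the factor $[K_v:\mathbb Q_v]$, the points $t=\infty$ and $t=0$ contribute $y_kh_k-y_0h_0$. The $j$-th segment contributes $y_jh_{j-1}-y_{j-1}h_j$, through a circle or a vertical divisor. The total is
$$\sum_j(y_j-y_{j-1})(h_j+h_{j-1})=2\int\vartheta(x,y)\,dy,$$
so we recover (1) place by place.

**Example II.4.** We prove (3). Here $Q=[0,1]$ and $K=\mathbb Q(\zeta)$. Put $\phi=\pi/m$ and $F=1+t$. The triangulation changes across the unit circle and across $m$ rays, one of which is $t=re^{\mathrm i\phi}$. All embeddings and all $m$ sectors contribute equally. Since $3\int_0^1x^2dx=1$ and $3\int_0^1x(1-x)dx=\frac12$, the arcs contribute $m/2\pi$ times
$$\int_{r>0}2\log|F|\,d\arg F+\int_{r>1}\eta(t,F)+\frac12\int_{|t|=1,\ |\arg t|<\phi}\eta(F,t).$$
On the ray, $|F|=\sin\phi/\sin(\phi-\arg F)$. So the first term is $2\phi\log(2\sin\phi)+\mathcal L_2(e^{2\mathrm i\phi})$. Each of the other two is $-\mathcal L_2(-e^{\mathrm i\phi})$. The relation $\mathcal L_2(z^2)=2\mathcal L_2(z)+2\mathcal L_2(-z)$ now gives the first two terms of (3).

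A divisor $V$ can contribute only if all the $1+\zeta^jt$ vanish on it, which forces $m$ to be a power of a prime $p$. The only contribution then comes from the Gauss valuation over $p$ in the variable $(1+t)/(1-\zeta)$. For it, $\vartheta_{\omega_V}=x-1$ and $\theta_V=(1-x)\log p$, which gives the last term.

For $m=2$ we recover the known value $m(1+x+y-xy)=2\mathcal L_2(\mathrm i)/\pi$.

## III. Variation of the local height

From now on, $X$ has dimension $d$ and is viewed over $\mathbb C$ through a fixed archimedean place $v$. We put $H=H_{X,v}$, and $\partial_i$ denotes the right derivative in $\tau_i$. Let $Y\subset(\mathbb C^\times)^{N+1}$ be the cone over $X^\circ$. A *basis* is a set $J$ of $d+1$ indices such that the $x_j$, $j\in J$, are algebraically independent on $Y$.

### III.1. A counting formula

For a basis $J$, let $\mu_J(\tau)$ be the average over $\theta\in(\mathbb R/2\pi\mathbb Z)^J$ of
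$$\operatorname{Card}\{x\in Y:\ x_j=e^{-\tau_j+\mathrm i\theta_j}\ (j\in J),\ \ |x_k|<e^{-\tau_k}\ (k\notin J)\}.\tag{III.1}$$
For hypersurfaces, the next statement is the usual formula for the gradient of the Ronkin function [PR04].

**Proposition III.1.** *On a dense open set $\Omega\subset\mathbb R^{N+1}$,*
$$\sum_J\mu_J=\deg X,\qquad\partial_iH=\sum_{J\ni i}\mu_J.$$

*Proof.* The measure $\mu_\tau=c_1(\overline L_\tau)^d$ on $X^\circ$ has mass $\deg X$. Let $I(x)$ be the set of indices maximizing $e^{\tau_i}|x_i|$. We treat $i=0$, and put $\psi=\log\max_{j\ge1}e^{\tau_j}|x_j/x_0|$.

Apply (I.1) to the section $x_0$. The metric on its divisor does not involve $\tau_0$. So, up to a term independent of $\tau_0$, the function $H$ equals
$$\int\max(\tau_0,\psi)\,d\mu_\tau=\tau_0\deg X+\int_{\psi>\tau_0}(\psi-\tau_0)\,(dd^c\psi)^d.$$
Here we used that $\mu_\tau=(dd^c\psi)^d$ on the open set $\{\psi>\tau_0\}$. It follows that $\partial_0H=\mu_\tau\{x:0\in I(x)\}$.

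It remains to compute the mass of $\{I(x)=J\}$ for each set of indices $J$. For $|I|=d+2$, the map $x\mapsto(|x_i|)_{i\in I}$, taken modulo scalars, is semialgebraic. Its source $X^\circ$ has real dimension $2d$ and its target has dimension $d+1$. Hence, for $\tau$ in a dense open set, $\{|I(x)|\ge d+2\}$ is a finite union of real analytic manifolds of dimension less than $d$. Such a set is pluripolar and has no mass.

Now let $|J|\le d+1$. On the open set $\{I(x)\subset J\}$, the metric is pulled back by the projection to $\mathbb P^{|J|-1}$. If $J$ is not a basis, the image has dimension less than $d$ and the measure vanishes. If $J$ is a basis, the projection is generically étale, and $\mu_\tau$ is the pullback of the Haar measure of the compact torus on which the $e^{\tau_j}|x_j|$ are equal. Its mass is $\mu_J(\tau)$. ∎

**Proposition III.2.** *Let $X$ be a join of varieties of complexity at most one. On a dense open set, $H$ is analytic and each $\exp(2\pi\mathrm i\,\partial_iH)$ is algebraic over $\mathbb C(e^{\tau_0},\dots,e^{\tau_N})$. If $X$ is toric, $H$ is locally affine on a dense open set.*

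*Proof.* Suppose first that $c(X)\le1$. The stabilizer of $Y$ has dimension $d+1-c(X)$, and it projects to $(\mathbb C^\times)^J$ with finite kernel. So (III.1) is invariant under a subtorus of $(\mathbb R/2\pi\mathbb Z)^J$ of codimension $c(X)$. If $c(X)=0$, then $\mu_J$ is an integer-valued semialgebraic function of $e^\tau$, which proves the last assertion.

If $c(X)=1$, we may average over a circle $|z|=1$. The count is a semialgebraic function of $(e^\tau,z)$. By cylindrical decomposition, locally on a dense open set of $\tau$, it jumps at finitely many points $z_k(\tau)$ that are analytic, and algebraic in $e^\tau$. Then $\exp(2\pi\mathrm i\mu_J)$ is a product of integer powers of the $z_k$. We conclude by Proposition III.1.

For a join, a basis is a union of bases of the factors, and $\mu_J$ is the product of the corresponding functions. By Proposition III.1, $\partial_iH$ is an integer multiple of the same derivative for one factor. ∎

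### III.2. Relations between logarithmic differentials

Let $F=\mathbb C(Y)$, and let $\mathcal R$ be the kernel of
$$\xi:F^{N+1}\to\Omega_{F/\mathbb C},\qquad\rho\mapsto\sum\rho_i\,dx_i/x_i.$$
For a basis $J$ and $k\notin J$, the *fundamental relation* $\rho_{J,k}$ is the element of $\mathcal R$ supported in $J\cup\{k\}$ whose $k$-th coordinate is $1$. For fixed $J$, these relations form a basis of $\mathcal R$.

Let $W(\rho)$ be the smallest subspace of $F^{N+1}$ that is defined over $\mathbb Q$ and contains $\rho$. Put $L(\rho)=\xi(W(\rho))$. For a fundamental relation, $W(\rho)\cap\mathcal R=F\rho$, and so $\dim L(\rho)=\dim W(\rho)-1$.

**Lemma III.3.** *If $X$ is not toric, some fundamental relation has $\dim L(\rho)\ge1$. If $X$ is not a join of varieties of complexity at most one, some fundamental relation has $\dim L(\rho)\ge2$.*

*Proof.* Let $W=\sum_kW(\rho_{J,k})$. As $W\supset\mathcal R$, the invariant vector fields in $W^\perp$ are tangent to $Y$. They generate a subtorus of the stabilizer of $Y$, of dimension $d+1-\dim\xi(W)$. Therefore
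$$c(X)\le\dim\sum_kL(\rho_{J,k}).\tag{III.2}$$
This proves the first assertion.

Suppose that $\dim L(\rho)\le1$ for all fundamental relations. This property passes to the factors of a join. So we may assume that $X$ is not a join of two varieties, and we must show that $c(X)\le1$.

Call two fundamental relations of the same basis *adjacent* if their supports meet. The resulting graph is connected. Otherwise $\mathcal R$ would split along a partition of the indices, and $Y$ would be the product of its two projections, by a count of dimensions.

Assume that $c(X)\ge2$. By (III.2), there is a path $\rho_1,\dots,\rho_l$ such that $L(\rho_1)$ and $L(\rho_l)$ are distinct lines. Choose the basis and the path with $l$ minimal. We show that $l=2$ by an exchange argument, a special case of Tutte's path theorem [Tut58].

Take an index common to the supports of $\rho_1$ and $\rho_2$, and exchange it with the nonbasic index of $\rho_2$. The new basis has a fundamental relation $\rho=\rho_1-c\rho_2$, with $c\in F^\times$. If $l\ge3$, minimality shows that $L(\rho_2)=0$ and that $\rho_1$ is not adjacent to any of $\rho_3,\dots,\rho_l$. So $\rho_3,\dots,\rho_l$ remain fundamental, $\rho$ is adjacent to $\rho_3$, and $L(\rho)=L(\rho_1)$. This gives a shorter path, so $l=2$.

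Put $W_i=W(\rho_i)$. These are planes, and the lines $F\rho_i$ are not defined over $\mathbb Q$. As $L(\rho_1)\cap L(\rho_2)=0$, the rational subspace $W_1\cap W_2$ lies in $F\rho_1$, and so it is zero. The space $W(\rho)\subset W_1\oplus W_2$ has dimension at most $2$ and projects onto both summands. It thus has a basis $m_1+m_2$, $m_1'+m_2'$, where $m_i,m_i'$ are integer vectors forming a basis of $W_i$.

We have $\xi(m_i)\neq0$. Write $\xi(m_i')=h_i\,\xi(m_i)$. Since $\dim L(\rho)=1$, we get $h_1=h_2$. But $h_i$ is algebraic over $\mathbb C(x^{m_i})$, and $x^{m_1}$, $x^{m_2}$ are algebraically independent. So $h_1$ is a constant, and it is rational by comparison of residues. Then $m_1'-h_1m_1$ is a nonzero rational vector in $F\rho_1$, a contradiction. ∎

### III.3. Branches at infinity

Let $J$ be a basis, and let $w_J\in\mathbb R^J$ have $\mathbb Q$-linearly independent coordinates. We need a convergent form of the expansions of [McD95].

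**Lemma III.4.** *There are an integer $q\ge1$, a point $z_0\in\mathbb R^J$ and an open convex cone $\mathcal K\ni w_J$ with the following property. On the tube $\operatorname{Re}z\in z_0-\mathcal K$, the points of $Y$ with $x_J=e^z$ are enumerated by finitely many holomorphic branches $x(z)$. On each branch, for $k\notin J$,*
$$\log x_k(z)=\langle\nu_k,z\rangle+c_k+\sum_{m\in S_k}c_{k,m}e^{\langle m,z\rangle},$$
*with $\nu_k\in\frac1q\mathbb Z^J$ and $S_k\subset\frac1q\mathbb Z^J\setminus\{0\}$. For some constant $M$ and all $m\in S_k$, we have $|m|\le M\langle m,w_J\rangle$ and $0<|c_{k,m}|\le e^{M|m|}$.*

*Proof.* The map $Y\to(\mathbb C^\times)^J$ is finite and étale outside the zeros of a Laurent polynomial $\Delta$. On a suitable tube, one term of $\Delta(e^z)$ exceeds in modulus twice the sum of the moduli of the others. The covering is trivial over this tube, and its sections are periodic under some lattice $2\pi\mathrm iq\mathbb Z^J$. Thus $\log x_k$ is a linear form plus a periodic holomorphic function, which has a Laurent expansion. Cauchy's inequality bounds the coefficients.

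The functions $x_k^{\pm1}$ are integral over $\mathbb C[x_J^{\pm1},\Delta^{-1}]$. So the real part of the series is $O(1+|\operatorname{Re}z|)$. Its $m$-th Fourier coefficient at $\operatorname{Re}z=y$ is $\frac12(c_{k,m}e^{\langle m,y\rangle}+\overline{c_{k,-m}}e^{-\langle m,y\rangle})$. Hence $c_{k,m}=0$ unless $m$ is nonnegative on $\mathcal K$. This gives the bound on $|m|$. ∎

Now let $w\in\mathbb R^N$ have $\mathbb Q$-linearly independent coordinates, and let
$$\tau'=(\tau_1,\dots,\tau_N)=Rw+o(1),\qquad R\to\infty.\tag{III.3}$$
Consider the branches over all the bases $J$ not containing $0$. For $k\notin J\cup\{0\}$ and $z=-\tau_J+\mathrm i\theta$, we have
$$\tau_k+\log|x_k|=R\,(w_k-\langle\nu_k,w_J\rangle)+O(1),$$
and the coefficient of $R$ is nonzero. Call a branch *active* if all these coefficients are negative.

To each branch we attach the function on $(\mathbb R/2\pi q\mathbb Z)^J$
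$$u(\theta)=\log|x_0(-\tau_J+\mathrm i\theta)|=\kappa+\sum_{m\in S_0}A_m\cos(\langle m,\theta\rangle+\arg c_{0,m}),$$
where $\kappa=\operatorname{Re}c_0-\langle\nu_0,\tau_J\rangle$ and $A_m=|c_{0,m}|e^{-\langle m,\tau_J\rangle}$. For $R$ large and $\tau\in\Omega$, Proposition III.1 gives
$$\partial_0H(\tau)=\deg X-G(-\tau_0),\qquad G(E)=\sum_{\rm active}\operatorname{Haar}\{u<E\}.\tag{III.4}$$

Order $S_0$ by increasing $\langle m,w_J\rangle$. By Lemma III.4, each element has finitely many predecessors, and each $A_m$ tends to $0$. For every $m_0\in S_0$ and $B>0$, dominated convergence gives
$$\sum_{m>m_0}A_me^{B|m|}=o(A_{m_0}).\tag{III.5}$$

The *rank* of a branch is the dimension of the span of $S_0$. Differentiating $\log x_0$ shows that $\rho_{J,0}$ lies in the span of $e_0-\nu_0$ and $S_0$. So every branch over $J$ has rank at least $\dim L(\rho_{J,0})$. All the branches over a given $J$ are active if we choose $w_J$ first and then take the other $w_k$ sufficiently negative. With Lemma III.3, this proves the following.

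**Corollary III.5.** *If $X$ is not toric, the numbering of the coordinates and the vector $w$ can be chosen so that some active branch has rank at least $1$. If $X$ is not a join of varieties of complexity at most one, the same holds with rank at least $2$.*

## IV. On the existence of closed formulas

### IV.1. Perturbed pendulums

**Lemma IV.1.** *Let $p\ge1$ be an integer, and let $r_1,\dots,r_l\ge0$ be not all zero. Let $r$ be the smallest nonzero $r_j$, and let $0<E_*<r$. For every sufficiently large $B$ there is $\varepsilon>0$ with the following property.*

*Let $\psi_j(y,\theta)$ be holomorphic functions on $\{|y|<B,\ |\operatorname{Im}\theta|<B\}\subset\mathbb C\times(\mathbb C/2\pi\mathbb Z)^d$, real at real points and bounded by $\varepsilon$. Let $c_j>0$. Then*
$$g(E)=\sum_jc_j\operatorname{Vol}\big\{(y,\theta)\text{ real}:\ y^2+r_j\sin^2(p\theta_1/2)+\psi_j(y,\theta)<E\big\}$$
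*is analytic on an interval around $E_*$, and is Liouvillian at no point of it.*

*Proof.* Let $\gamma_0$ be a loop from $E_*$ that follows the real axis, turns twice around $0$ on a small circle, and returns. Let $\gamma_1$ be the similar loop turning once around $r$.

*Step 1: the unperturbed periods.* For $\chi$ holomorphic and bounded on the domain $\mathcal D=\{|y|<B,\ |\operatorname{Im}t|<B\}\subset\mathbb C\times\mathbb C/2\pi\mathbb Z$, put
$$I_s[\chi](E)=\int_{y^2+s\sin^2(t/2)<E}\chi\,dy\,dt.$$
The function $I_0[\chi]$ is holomorphic in $\sqrt E$, so both loops fix it.

For $s\ge r$, the curve $y^2+s\sin^2(t/2)=E$ is a double cover of the cylinder, branched at two points $\pm t_E$. Let $a$ and $b$ be its cycles over $[-t_E,t_E]$ and $[t_E,2\pi-t_E]$. They vanish at $E=0$ and $E=s$ respectively. They are orbits of the Hamiltonian flow in real and in imaginary time, so their two crossings have the same sign, and $a\cdot b=\pm2$. By Stokes' theorem, $I_s[\chi]$ is the period over $a$ of the form $(\int_0^y\chi\,dy)\,dt$.

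By the Picard–Lefschetz formula, both loops fix $a$ if $s>r$. If $s=r$, then for a suitable orientation of $b$,
$$\gamma_0:(a,b)\mapsto(a,\,b+4a),\qquad\gamma_1:(a,b)\mapsto(a-2b,\,b).\tag{IV.1}$$
These two unipotent matrices generate a Zariski dense subgroup of $\mathrm{SL}_2$.

The cycles transported along the two loops, and the chains realizing these finitely many homologies, lie in a compact set. Take $B$ so large that $\mathcal D$ contains it. The periods in question then continue along both loops and obey the same rules as the cycles. They are $O(\sup|\chi|)$ on discs of a fixed radius $\varepsilon_0$ centred along the loops.

*Step 2: the perturbation.* Put $\Phi=y^2+r_j\sin^2(p\theta_1/2)$. The value $E_*$ is regular and its level set is compact. Near this level set, take $\Phi$ as a transverse analytic coordinate. The perturbed level set is given by $\Phi=E-\psi_j$. For $\varepsilon$ small, Lagrange's inversion formula, integrated over the level set, gives
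$$\operatorname{Vol}\{\Phi+\psi_j<E\}=\sum_{k\ge0}\frac{(-1)^k}{k!}\frac{d^k}{dE^k}\int_{\Phi<E}\psi_j^k\,dy\,d\theta.$$
The last integral is $I_{r_j}[\chi_k]$, where $\chi_k(y,t)$ is obtained from $\psi_j^k$ by integrating in $\theta_2,\dots,\theta_d$ and averaging over the solutions of $p\theta_1=t$. We have $\chi_k=O(\varepsilon^k)$. If $\varepsilon<\varepsilon_0/2$, Cauchy's inequalities show that the series converges uniformly near the loops.

Let $g_a$ be the part of $g$ coming from the indices with $r_j=r$. Define $g_b$ by the same series, with the cycle $b$ in place of $a$. Both loops fix $g-g_a$, and they act on $(g_a,g_b)$ by (IV.1). This representation is irreducible and $g_a>0$, so $g_a$ and $g_b$ are linearly independent. Thus $g$ continues along every word in $\gamma_0,\gamma_1$, and a word fixes $g$ only if its matrix fixes $a$.

*Step 3: the obstruction.* We follow Khovanskii's argument [Kho14]. Suppose that, at a point near $E_*$, the germ $g$ lies in a Liouvillian tower with generators $y_1,\dots,y_h$. These generators continue analytically along every path avoiding some countable set. This follows by induction: the continuations of $y_1,\dots,y_{k-1}$ live on a connected Riemann surface, on which the equation defining $y_k$ has countably many singular points. Move the base point and the loops slightly so as to avoid this set.

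Let $\Pi_0$ be the free group on the two loops, and let $\Pi_k$ be the subgroup fixing $y_1,\dots,y_k$. If $y_k$ is algebraic, $\Pi_k$ has finite index in $\Pi_{k-1}$. If $y_k$ is an exponential, the two groups are equal. If $y_k$ is a primitive, $\Pi_{k-1}$ acts on it by adding constants, so $\Pi_k$ contains the commutator subgroup of $\Pi_{k-1}$.

The group $\mathrm{SL}_2$ is connected and perfect, so each $\Pi_k$ has Zariski dense image in it. But $\Pi_h$ fixes $g$, and hence the vector $a$. This is a contradiction. ∎

### IV.2. Proof of Theorem 0.3

The "if" parts follow from Proposition III.2.

Conversely, suppose that $H$ is piecewise Liouvillian, or piecewise elementary. Outside a proper analytic subset, a tower restricts to a tower of the same type on the lines where only $\tau_0$ varies. So there is a dense open subset of $\Omega$ at whose points $H(\cdot,\tau')$ is Liouvillian, or elementary. By Baire's theorem, for a dense set of $\tau'$, this subset is dense in the line $\mathbb R\times\{\tau'\}$. We choose the sequence (III.3) among these $\tau'$.

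*Proof of (a).* Suppose that $X$ is not a join of varieties of complexity at most one, and choose $w$ by Corollary III.5. By (III.4), $G$ is piecewise Liouvillian for every large $R$ of the sequence.

For a branch of rank at most $1$, the function $e^u$ is semialgebraic on the compact torus and factors through a circle. As in Proposition III.2, its contribution to $G$ is piecewise elementary. Hence the sum $G_2$ of the contributions of the active branches of rank at least $2$ is piecewise Liouvillian. We show that this contradicts Lemma IV.1.

*Normal form.* Consider one of these branches. Let $m_1$ be the first element of $S_0$, and let $m_2$ be the first one not proportional to $m_1$. Put $A=A_{m_1}$ and $\delta=2A_{m_2}$, so that $\delta=o(A)$.

Pull $u$ back by an isogeny from $(\mathbb R/2\pi\mathbb Z)^{d+1}$ and by a translation. This preserves its distribution. We can arrange that the phases of the two chosen terms become $p\theta_0+\pi$ and $p\theta_1+\pi$, with the same integer $p$ for all branches. Collect the terms whose exponents are proportional to $m_1$. By (III.5),
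$$u=U(\theta_0)+\delta\big(\sin^2(p\theta_1/2)+o(1)\big),\qquad U(\theta_0)=\kappa-A\big(\cos p\theta_0+o(1)\big),\tag{IV.2}$$
uniformly on every strip $|\operatorname{Im}\theta|\le B$.

Cut the torus into the $p$ *wells* $|\theta_0-2\pi k/p|\le\pi/p$. Index the wells of all these branches by $j$, and write $u_j,U_j,\kappa_j,A_j,\delta_j$ for their data. In its well, $U_j$ has a unique minimum point $t_j$. Moreover, for some constant $c>0$,
$$U_j''(t_j)\sim p^2A_j,\qquad U_j(\theta_0)-U_j(t_j)\ge cA_j(\theta_0-t_j)^2.\tag{IV.3}$$
The minimum of $u_j$ in the well is $e_j=U_j(t_j)+o(\delta_j)$, and $\kappa_j-e_j\sim A_j$. Put $e=\min_je_j$.

*Choice of a scale.* Pass to a subsequence along which the order of the $\delta_j$ is fixed and all the ratios $\delta_j/\delta_k$ and $(e_j-e)/\delta_k$ converge in $[0,\infty]$. There are wells with $e_j-e=o(\delta_j)$. Among them choose one, $j_0$, with $\delta_j$ largest, and put $\delta_*=\delta_{j_0}$.

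Call a well *low* if $e_j-e=o(\delta_*)$. For a low well, $r_j=\lim\delta_j/\delta_*$ lies in $[0,1]$, by the choice of $j_0$. The well $j_0$ is low, and $r_{j_0}=1$.

For a low well we have
$$\kappa_{j_0}-\kappa_j=A_{j_0}(1+o(1))-A_j(1+o(1))\longrightarrow0.$$
The left side is an affine function of $\tau'$ with rational linear part. Along (III.3), such a function is either constant or unbounded. So it is zero. Therefore $A_j\sim A_{j_0}$, and $\delta_*=o(A_j)$.

*Conclusion.* In a low well, substitute $\theta_0=t_j+(2\delta_*/U_j''(t_j))^{1/2}\,y$. By (IV.2) and Taylor's formula,
$$\frac{u_j-e}{\delta_*}=y^2+r_j\sin^2(p\theta_1/2)+\psi_j,$$
where $\psi_j\to0$ uniformly on $\{|y|<B,\ |\operatorname{Im}\theta|<B\}$, for every $B$. By (IV.3), the part of the well where $u_j<e+\delta_*$ lies in $|y|<B$, for a fixed large $B$.

Choose $E_*>0$ smaller than all the nonzero $r_j$, and smaller than $\lim(e_j-e)/\delta_*$ for all the wells that are not low. For $E$ near $E_*$ and $R$ large, only the low wells contribute to $G_2(e+\delta_*E)$. This function then has the form considered in Lemma IV.1. So there is an interval on which $G_2$ is nowhere Liouvillian, a contradiction. ∎

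*Proof of (b).* Suppose that $H$ is piecewise elementary and that $X$ is not toric. By Corollary III.5, we may assume that some active branch has $u$ nonconstant. Its distribution function increases strictly between $\min u$ and $\max u$, and hence so does $G$.

By (a), Proposition III.2 applies to $X$, and we may choose $\tau'$ so that the dense open set it provides is dense in the line. Put $r=e^{\tau_0}$. On some interval, $\phi=\exp(2\pi\mathrm i\,\partial_0H)$ is then a nonconstant algebraic function of $r$, of modulus $1$, and $\int\log\phi\;dr/r$ is elementary.

Let $F_1=\mathbb C(r,\phi)$ and $y=\log\phi$, which is transcendental over $F_1$. Liouville's theorem [Ros72] gives
$$\frac yr=h_0'+\sum_kc_k\frac{h_k'}{h_k},\qquad h_k\in F_1(y),\ c_k\in\mathbb C.$$
Expand at $y=\infty$, with $h_0=\sum b_jy^j$ and $b_j\in F_1$. The logarithmic derivatives have degree at most $0$ in $y$. So $b_j'+(j+1)b_{j+1}\phi'/\phi$ equals $0$ for $j\ge2$, and equals $1/r$ for $j=1$.

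As $d\phi/\phi$ is not exact, $b_j=0$ for $j\ge3$ and $b_2$ is constant. Thus $dr/r-2b_2\,d\phi/\phi$ is exact, and the divisors of $r$ and $\phi$ are proportional. So $\phi$ is a constant times a nonzero rational power of $r$. This contradicts $|\phi|=1$. ∎

*Proof of Corollary 0.4.* Let $X\subset\mathbb P^N$ be the hypersurface defined by $F$. The height $\hat h(\alpha X)$ is a sum of local Mahler measures and logarithms of Gauss norms [DP99]. By Lemma I.1, $H$ differs by an affine function from the Ronkin function of $F$ evaluated at $(\tau_0-\tau_1,\dots,\tau_0-\tau_N)$.

The Newton polytope of $F$ has dimension $c(X)+1$. If a hypersurface is a join, all its factors but one are projective spaces, and the remaining factor has the same complexity as the hypersurface. The corollary therefore follows from Theorem 0.3(a). ∎

## References

[BT82] E. Bedford, B. A. Taylor, *A new capacity for plurisubharmonic functions*, Acta Math. 149 (1982).

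[BS92] L. Billera, B. Sturmfels, *Fiber polytopes*, Ann. of Math. 135 (1992).

[BR02] D. Boyd, F. Rodriguez-Villegas, *Mahler's measure and the dilogarithm (I)*, Canad. J. Math. 54 (2002).

[BPS14] J. I. Burgos Gil, P. Philippon, M. Sombra, *Arithmetic geometry of toric varieties. Metrics, measures and heights*, Astérisque 360 (2014).

[BPS16] J. I. Burgos Gil, P. Philippon, M. Sombra, *Height of varieties over finitely generated fields*, Kyoto J. Math. 56 (2016); arXiv:1408.3222.

[CT09] A. Chambert-Loir, A. Thuillier, *Mesures de Mahler et équidistribution logarithmique*, Ann. Inst. Fourier 59 (2009).

[DP99] S. David, P. Philippon, *Minorations des hauteurs normalisées des sous-variétés des tores*, Ann. Scuola Norm. Sup. Pisa 28 (1999).

[Den97] C. Deninger, *Deligne periods of mixed motives, K-theory and the entropy of certain $\mathbb Z^n$-actions*, J. Amer. Math. Soc. 10 (1997).

[DHS24] P. Destic, N. Hultberg, M. Szachniewicz, *Continuity of heights in families and complete intersections in toric varieties*, arXiv:2412.15988.

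[Gua18] R. Gualdi, *Heights of hypersurfaces in toric varieties*, Algebra Number Theory 12 (2018).

[GS24] R. Gualdi, M. Sombra, *Heights of complete intersections in toric varieties*, arXiv:2412.16308.

[GM21] A. Guilloux, J. Marché, *Volume function and Mahler measure of exact polynomials*, Compos. Math. 157 (2021).

[Hul24] N. Hultberg, *Arakelov geometry of toric bundles: Okounkov bodies and BKK*, arXiv:2412.04169.

[Kho14] A. Khovanskii, *Topological Galois theory*, Springer, 2014.

[Lun15] J. Lundqvist, *An explicit calculation of the Ronkin function*, Ann. Fac. Sci. Toulouse Math. 24 (2015).

[Mai00] V. Maillot, *Géométrie d'Arakelov des variétés toriques et fibrés en droites intégrables*, Mém. Soc. Math. France 80 (2000).

[McD95] J. McDonald, *Fiber polytopes and fractional power series*, J. Pure Appl. Algebra 104 (1995).

[PR04] M. Passare, H. Rullgård, *Amoebas, Monge–Ampère measures, and triangulations of the Newton polytope*, Duke Math. J. 121 (2004).

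[Per26] G. Y. Peralta Alvarez, *Heights on toric varieties for singular metrics: Global theory*, arXiv:2603.08243.

[PS08] P. Philippon, M. Sombra, *Hauteur normalisée des variétés toriques projectives*, J. Inst. Math. Jussieu 7 (2008); arXiv:math/0406476.

[PS08b] P. Philippon, M. Sombra, *A refinement of the Bernštein–Kušnirenko estimate*, Adv. Math. 218 (2008).

[Ros72] M. Rosenlicht, *Integration in finite terms*, Amer. Math. Monthly 79 (1972).

[Smy81] C. J. Smyth, *On measures of polynomials in several variables*, Bull. Austral. Math. Soc. 23 (1981); see also his appendix to D. Boyd, *Speculations concerning the range of Mahler's measure*, Canad. Math. Bull. 24 (1981).

[Tut58] W. T. Tutte, *A homotopy theorem for matroids, I*, Trans. Amer. Math. Soc. 88 (1958).

[Van08] S. Vandervelde, *The Mahler measure of parametrizable polynomials*, J. Number Theory 128 (2008); arXiv:math/0611159.

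[Vas02] V. A. Vassiliev, *Applied Picard–Lefschetz theory*, Amer. Math. Soc., 2002.

[Zha95] S. Zhang, *Small points and adelic metrics*, J. Algebraic Geom. 4 (1995).
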